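\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed,xspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\poly}{poly}

\title{\bfseries Distributed Graph Coloring Made Easier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the main theorem of \emph{Distributed Graph Coloring Made Easy} [Maus, SPAA'21]. That theorem yields an $O(k\Delta)$-coloring in $O(\Delta/k+\log^* n)$ deterministic \CONGEST rounds, as well as defective and arbdefective colorings. In the original algorithm, a node evaluates a polynomial at the current time to learn which color to try. We exchange the two roles: a node evaluates its polynomial at a color to learn when to try it. A colored neighbor then rules out a single candidate, as in the greedy algorithm, and one of the two algebraic conflict counts of the original proof disappears. The new proof takes a few lines, covers all parameters, halves the leading constant in the theorem, and also works for color lists.
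\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{proper $C$-coloring} of an $n$-node graph $G=(V,E)$ labels the nodes with $C$ colors so that no edge is monochromatic. Two distributed algorithms for reducing the number of colors of such a coloring are textbook material \cite{BE13}. The \emph{greedy algorithm} handles one input color per round. If $\Delta$ is the maximum degree, it needs only $\Delta+1$ output colors, because each neighbor takes away one of them. \emph{Linial's algorithm} \cite{Lin92} goes from $\poly(\Delta)$ to $O(\Delta^2)$ colors in a single round. It gives each node a polynomial of degree less than $f$, for a suitable $f$, and the node picks a point on the graph of its polynomial that lies on the graph of no neighbor's polynomial. Here each neighbor takes away at most $f-1$ points.

Maus \cite{Mau21} proved a theorem that scales from $O(\Delta^2)$ colors in one round to $O(\Delta)$ colors in $O(\Delta)$ rounds. It also provides the defective and arbdefective colorings on which fast $(\Delta+1)$-coloring algorithms are built. In this paper we show that the theorem follows by adding up the two textbook counts. In our algorithm each neighbor takes away at most $(f-1)+1$ candidates, and a pigeonhole argument shows that every node gets a color.

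\subsection{Our Contributions}

We fix the model, state the theorem, and then compare the two proofs. Throughout, $[a]=\{0,\ldots,a-1\}$, and rounds are numbered from $0$.

\paragraph{The \LOCAL and \CONGEST models \cite{Lin92,Pel00}.}
The nodes of $G$ operate in synchronous rounds. In a round, every node sends a message to each neighbor, receives their messages, and computes locally. Messages are unbounded in \LOCAL and have $O(\log n)$ bits in \CONGEST. Each node $v$ starts with its color $c_v\in[m]$ in a proper $m$-coloring, and all numerical parameters are common knowledge. In \CONGEST we take $m\le\poly(n)$, so that an input color fits into a message.\footnote{This is implicit in \cite{Mau21}, where input colors are sent as well. It is no restriction if nodes have unique IDs from a known range of size $\poly(n)$: when $m$ exceeds that size, apply Theorem~\ref{thm:main} with the IDs as input colors.}

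\begin{theorem}[{Maus \cite[Theorem 1.1]{Mau21}}]
\label{thm:maus}
Let $G$ be a properly $m$-colored graph of maximum degree $\Delta$. For an integer $0\le d\le\Delta-1$, put $Z=\Delta/(d+1)$ and $X=4Z\lceil\log_Z m\rceil$. For an integer $1\le k\le X$, put $R=\lceil X/k\rceil$. In $R$ rounds, a deterministic \CONGEST algorithm computes a (possibly improper) coloring with at most $kX$ colors, together with
\begin{enumerate}
\item[(1)] an orientation of the edges in which every node has at most $d$ outneighbors of its own color, and
\item[(2)] a partition of $V$ into $R$ (possibly empty) parts in which every node has at most $d$ neighbors that share both its color and its part.
\end{enumerate}
\end{theorem}

For $d=0$ the output coloring is proper. We prove the theorem in the following slightly stronger form.

\begin{theorem}
\label{thm:main}
Let $G$ be a properly $m$-colored graph of maximum degree $\Delta$. Let $d\ge0$ and $f,k\ge1$ be integers, and let $q$ be a prime power with
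\[
q^f\ge m\qquad\text{and}\qquad (d+1)\,q>f\Delta .
\]
In $R=\lceil q/k\rceil$ rounds, a deterministic algorithm with $O(\log m+\log q)$-bit messages computes a coloring with colors in $[kq]$, together with an orientation and a partition as in (1) and (2).
\end{theorem}

This gives Theorem~\ref{thm:maus} even with $X/2$ in place of $X$. It also applies when $d=\Delta-1$, where $Z=1$ and the formula for $X$ is undefined.

\paragraph{What becomes simpler.}
Consider $k=1$. In both proofs a node $v$ holds a polynomial $p_v$ over $\FF_q$. In \cite{Mau21}, it tries color $p_v(x)$ in round $x$, so it may return to the same color again and again. The analysis therefore has two algebraic counts, each of which is carried through the batching of trials when $k>1$. Conflicts with an uncolored neighbor $u$ are bounded by the roots of $p_u-p_v$. Conflicts with a neighbor that has adopted a color $y$ are bounded by the roots of $p_v-y$, which also requires that $p_v$ is not constant (Remark~\ref{rem:constant}).

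In our algorithm, \emph{$v$ tries color $x$ in round $p_v(x)$}. Each color now comes up exactly once, because $p_v$ is a function. The second count and its side condition are thus no longer needed. General $k$ costs one division with remainder, and (1) and (2) follow from one observation. The only algebraic step left is the one in Linial's one-round color reduction, which is itself a special case of the theorem.

\subsection{Related Work}

The closest work is \cite{Mau21}, which contains the only other proof of the full Theorem~\ref{thm:maus} that we know of. From it we keep the statement, the tolerance of $d$ conflicts, the idea of merging $k$ time steps into one round at the price of a factor $k$ in the number of colors, and the use of decision times to define the orientation and the partition. Our contribution is the exchange of color and time, and the shorter analysis that it allows.

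Linial's use of polynomials goes back to a set system of Erd\H{o}s, Frankl and F\"uredi \cite{EFF85}. Kuhn \cite{Kuh09a} extended it to defective colorings; see also \cite{BEK14}. Arbdefective colorings are due to Barenboim and Elkin \cite{BE11}. The additive-group algorithm of Barenboim, Elkin and Goldenberg \cite{BEG18} reduces $O(\Delta^2)$ colors to $O(\Delta)$ colors in $O(\Delta)$ rounds, and it has an arbdefective variant. Its journal version obtains the trade-off for proper colorings independently of \cite{Mau21}. In the additive-group algorithm the color is an affine function of time, and the two kinds of conflict are treated in separate lemmas. Nonconstant affine maps have affine inverses, so for $f=2$, $k=1$, $d=0$ and prime $q$ our algorithm is essentially theirs. The exchange of roles matters for higher degrees, which both proofs of Theorem~\ref{thm:maus} use to handle larger $m$.

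A separate order of the nodes for each color appears in Kuhn's one-round multicoloring algorithms \cite{Kuh09b}. Charging a colored neighbor for one color and an uncolored neighbor for an overlap of candidate sets is also familiar, for example from Barenboim's algorithm \cite{Bar16} and from the two-sweep algorithm of Fuchs and Kuhn \cite{FK26a}. There, a precomputed coloring tells each node when to decide, whereas here the time depends on the candidate.

Arbdefective colorings are a building block of the $(\Delta+1)$-coloring algorithms with runtime sublinear in $\Delta$ \cite{Bar16,FHK16,BEG18,MT20}, including the recent $O(\sqrt\Delta+\log^* n)$-round algorithm of Fuchs and Kuhn \cite{FK26b}. We do not improve any asymptotic runtime, and we do not revisit the other results of \cite{Mau21}.

\subsection{Roadmap}

Section~\ref{sec:main} contains the algorithm and the complete proofs of Theorems~\ref{thm:maus} and~\ref{thm:main}. Section~\ref{sec:app} discusses special cases and color lists, and Section~\ref{sec:concl} concludes.

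\section{Main Algorithm: One Schedule per Color}
\label{sec:main}

We first choose the parameters that turn Theorem~\ref{thm:main} into Theorem~\ref{thm:maus}.

\begin{proof}[Proof of Theorem~\ref{thm:maus}]
As $X$ is defined and at least $1$, we have $Z>1$ and $f:=\lceil\log_Z m\rceil\ge1$. Let $q$ be the power of two with $fZ<q\le 2fZ=X/2$. Then $q^f\ge Z^f\ge m$ and $(d+1)q>f\Delta$, so Theorem~\ref{thm:main} applies and stays within $kX$ colors and $\lceil X/k\rceil$ rounds. Its messages have $O(\log n)$ bits, since $Z\ge\Delta/(\Delta-1)$ gives $f\le\Delta\ln m+1$ and hence $q\le\poly(n)$.
\end{proof}

We now describe the algorithm for Theorem~\ref{thm:main}. Identify the field $\FF_q$ with $[q]$ by any fixed bijection. Since $c_v<q^f$, we can write $c_v$ with $f$ digits in base $q$. Let $p_v$ be the polynomial over $\FF_q$ of degree less than $f$ that has these digits as coefficients. Neighbors have distinct polynomials.

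Every $x\in[q]$ is a \emph{candidate}. Node $v$ reads $p_v(x)$ as an integer in $[q]$ and divides it by $k$. The quotient is the round in which $v$ considers $x$, and the remainder becomes part of the color. We say that a neighbor $u$ of $v$ \emph{blocks} $x$ if
\[
p_u(x)=p_v(x)\qquad\text{or}\qquad u\text{ chose $x$ in an earlier round.}
\]

\begin{framed}
\noindent\textbf{Algorithm 1} (at node $v$). In round $j=0,\ldots,R-1$:
\begin{enumerate}
\item If $j=0$, send $c_v$ to all neighbors. If $v$ chose a candidate in round $j-1$, send that candidate to all neighbors.
\item If $v$ is uncolored and some $x$ with $\lfloor p_v(x)/k\rfloor=j$ is blocked by at most $d$ neighbors, then \emph{choose} the smallest such $x$, take the color $\big(x,\ p_v(x)\bmod k\big)$, and join part $P_j$.
\end{enumerate}
\end{framed}

The colors lie in $[q]\times[k]$, which we identify with $[kq]$. Every edge is oriented towards the endpoint in the earlier part, and inside a part towards the smaller input color. The analysis uses one standard fact, once.

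\begin{lemma}
\label{lem:roots}
Two distinct polynomials of degree less than $f$ over a field agree in at most $f-1$ points.
\end{lemma}
\begin{proof}
Their difference is nonzero, has degree at most $f-1$, and has a separate linear factor for each such point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Every node $v$ gets a color.}
During the whole execution, a neighbor $u$ blocks at most $f$ candidates: at most $f-1$ on which $p_u$ and $p_v$ agree, and the one that $u$ chooses. If $v$ stayed uncolored, each of the $q$ candidates would be blocked by at least $d+1$ neighbors when its round comes. This would give $(d+1)q\le f\Delta$, a contradiction.

\smallskip
\textbf{Properties (1) and (2).}
Suppose that $v\in P_j$ chose $x$, and let $u\in P_i$ with $i\le j$ be a neighbor of the same color. If $i<j$, then $u$ chose $x$ in an earlier round. If $i=j$, then $p_u(x)$ and $p_v(x)$ have the same quotient and the same remainder on division by $k$, so they are equal. In both cases $u$ blocked $x$ when $v$ chose it. Hence there are at most $d$ such neighbors $u$, which proves both (1) and (2).

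\smallskip
\textbf{Communication.}
A node sends only its input color and its chosen candidate. These messages tell $v$ which neighbors block which candidates. The round in which a neighbor's candidate arrives also reveals that neighbor's part; if none arrives, the part is $P_{R-1}$. So both endpoints know the direction of every edge without a further round.
\end{proof}

\begin{remark}
\label{rem:constant}
Constant polynomials need no care above, but they must be excluded when the polynomial gives the color. Run the algorithm in the arXiv version of \cite{Mau21} with $d=k=1$ and $m=2$ on a star with three leaves. The lexicographic assignment suggested there can give the center the polynomial $0$ and the leaves the polynomial $x^2$. All four nodes first try the color $(0,0)$, and the leaves adopt it. The center never tries anything else and stays uncolored. This is a minor omission, which is repaired by assigning only nonconstant polynomials.
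\end{remark}

\section{Applications}
\label{sec:app}

\subsection{The Greedy Algorithm and Linial's Algorithm}

Algorithm~1 contains both textbook algorithms. For $f=k=1$, the polynomial $p_v$ is the constant $c_v$. Node $v$ waits until round $c_v$ and takes the smallest color used by at most $d$ neighbors, which is the greedy algorithm. For $k\ge q$ there is a single round, in which $v$ takes a point $(x,p_v(x))$ that it shares with at most $d$ neighbors. This is Linial's color reduction for $d=0$, and Kuhn's defective version \cite{Kuh09a} for $d>0$.

For an example between these extremes, let $m=\Delta^4$, $d=0$ and $f=4$, and let $q$ be the power of two with $4\Delta<q\le8\Delta$. We get a proper $8k\Delta$-coloring in at most $\lceil 8\Delta/k\rceil$ rounds. The corresponding constant in \cite[Corollary 1.2]{Mau21} is $16$.

\subsection{Color Lists}

For $k=1$ the candidates are the colors, and every node has a round for every color. The same proof therefore handles list arbdefective colorings in the sense of Fuchs and Kuhn \cite{FK23}.

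\begin{corollary}
Let $f\ge1$ be an integer and let $q$ be a prime power with $q^f\ge m$. Suppose that each node $v$ of a properly $m$-colored graph has a list $L_v\subseteq[q]$ and integers $d_v(x)\ge0$ for $x\in L_v$ such that
\[
\sum_{x\in L_v}\big(d_v(x)+1\big)>f\deg(v).
\]
In $q$ rounds with $O(\log m+\log q)$-bit messages, one can deterministically compute colors $x_v\in L_v$ and an orientation in which each $v$ has at most $d_v(x_v)$ outneighbors of its own color.
\end{corollary}
\begin{proof}
Run Algorithm~1 with $k=1$, where $v$ considers only candidates $x\in L_v$ and uses the threshold $d_v(x)$ instead of $d$. Each neighbor still blocks at most $f$ candidates, so if $v$ stayed uncolored, the sum would be at most $f\deg(v)$. As before, every outneighbor of color $x_v$ blocked $x_v$ when $v$ chose it.
\end{proof}

Faster algorithms for list problems are known \cite{FK23,FK26b}. We include the corollary because it needs no new argument and no list is ever transmitted.

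\section{Conclusion}
\label{sec:concl}

The greedy algorithm uses one schedule for all colors, namely the input coloring. This schedule has no ties between neighbors, but it is long. Algorithm~1 gives each candidate $x$ its own short schedule $v\mapsto p_v(x)$. Two neighbors tie in at most $f-1$ of these schedules, and apart from the ties the greedy argument applies as usual. The resulting bound of $f$ blocked candidates per neighbor yields Maus's theorem in full.

\end{document}
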